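\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\H{{\rm H}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\p{{\mathfrak p}}
\def\f{{\mathbf f}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\si{\sigma}
\def\e{\varepsilon}
\def\ov{\overline}
\def\lra{\longrightarrow}

\title{Transcendental Brauer groups of diagonal quartic surfaces over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a closed formula for the $2$-primary part of the transcendental Brauer group of a diagonal quartic surface with arbitrary coefficients over an arbitrary number field. This extends the theorem of Gvirtz and Skorobogatov for rational coefficients over $\Q$ and $\Q(i)$. We also show that their two exceptional surfaces are not isomorphic over $\Q$.
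\end{abstract}

\tableofcontents

\section*{Introduction}

Let $K$ be a number field. For $a_0,\dots,a_3\in K^\times$ let $X=[a_0,a_1,a_2,a_3]$ be the K3 surface
$$a_0x_0^4+a_1x_1^4+a_2x_2^4+a_3x_3^4=0.$$
Permuting the coefficients, or scaling them by a common factor or by fourth powers, produces what we call an {\em equivalent} surface. To compute the Brauer--Manin obstruction on $X$ one needs the kernel $\Br_1(X)$ and the image of the map $\Br(X)\to\Br(\ov X)$. Modulo constants the kernel is $\H^1(K,\Pic(\ov X))$, which was tabulated by Bright \cite{Br}. The image is the {\em transcendental Brauer group}. Its odd part consists of all Galois-invariant classes of odd order, so it can be read off from a known Galois representation, see \cite{IS,I2,GS}. This paper is about the remaining part
$$B(X)=\big(\Br(X)/\Br_1(X)\big)\{2\},$$
which is often smaller than the group of invariant $2$-primary classes.

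Ieronymou \cite{I1} showed that $B(X)\neq0$ for the Fermat quartic over $\Q(i,\sqrt[4]2)$, and gave a sufficient condition for $B(X)=0$. Upper bounds over $\Q$ were obtained in \cite{ISZ}. Gvirtz and Skorobogatov \cite{GS} determined $B(X)$, with the help of a computer, when the coefficients are rational and $K$ is $\Q$ or $\Q(i)$. It is then $\Z/2$ if $X$ is equivalent to $[1,1,2,-2]$ or $[1,1,8,-8]$, and $0$ otherwise. For other fields they found sufficient conditions for $B(X)$ to vanish, or to contain $(\Z/2)^2$ \cite[Thm.~3.8, Prop.~3.13]{GS}. In related work, Valloni \cite{V} computed the invariant classes on K3 surfaces with complex multiplication, and Newton \cite{N} used ring class fields to describe the transcendental Brauer group of the square of a CM elliptic curve.

We determine $B(X)$ for all $K$ and all coefficients. Let $E_m$ be the ring class field of $E=\Q(i)$ of conductor $2^{m+1}$. These fields are the layers of the anticyclotomic $\Z_2$-extension of $E$:
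$$E_0=E,\quad E_1=E(\sqrt2),\quad E_2=E(\sqrt[4]2),\quad E_3=E(\sqrt[8]{-2}),\quad\dots$$
Put $L=K(i)$ and let $m$ be the largest integer such that $E_m\subset L$. Choose $\omega\in K^\times$ such that $LE_{m+2}=L(\sqrt[4]\omega)$. This is always possible (Section \ref{galois}), and for $m=0$ we take $\omega=2$.

Let $\Pi=a_0a_1a_2a_3$, and let $C\subset K^\times/K^{\times4}$ be the subgroup generated by the ratios $a_j/a_k$. Write $C^2$ for its subgroup of squares, and define
$$n(C)=\begin{cases}
\max(2m-2,0)&\text{if }\omega^2\notin C,\\
\max(2m-1,0)&\text{if }\omega^2\in C\setminus C^2\text{ and }|C|=8,\\
2m+1&\text{if $C$ is generated by }\omega,\\
2m&\text{otherwise.}\end{cases}$$

\noindent{\bf Main theorem.} {\em Let $X=[a_0,a_1,a_2,a_3]$ be a diagonal quartic surface over a number field $K$.

\smallskip\noindent
{\rm(1)} Suppose that $\Pi\in K^{\times4}$. If $i\in K$, then $B(X)\simeq\Z[i]/(1+i)^{n(C)}$. If $i\notin K$, then $B(X)$ is cyclic of order $2^{\lfloor n(C)/2\rfloor}$.

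\smallskip\noindent
{\rm(2)} Suppose that $i\notin K$ and $\Pi\in-4K^{\times4}$. Then $B(X)$ is cyclic. Its order is $2^{m+1}$ if $m\geq1$ and $X$ is equivalent to $[1,-4,\omega,\omega^{-1}]$, or if $m=0$ and $X$ is equivalent to $[1,1,2,-2]$ or $[1,1,8,-8]$. For all other $X$ the order is $2^m$ if $\omega^2\in C$, and $2^{\max(m-1,0)}$ if $\omega^2\notin C$.

\smallskip\noindent
{\rm(3)} In the remaining case $\Pi\notin L^{\times4}$, we have $B(X)\simeq\Z/2$ if $X$ is equivalent to $[1,1,1,\Pi]$ and
$$\sqrt2\in K,\qquad i\in K(\sqrt\Pi),\qquad\sqrt[4]2\in L(\sqrt[4]\Pi).$$
Otherwise $B(X)=0$.}

\medskip

For example, over $\Q(\sqrt2)$ we have $m=1$ and can take $\omega=8+6\sqrt2$. Then $B(X)\simeq\Z/2$ for $[1,1,1,-2]$ and for all surfaces $[1,2,b^2,2b^2]$, while $B(X)\simeq\Z/4$ for $[1,-4,\omega,\omega^{-1}]$. The theorem identifies the fields over which the list of \cite{GS} remains valid, and gives an optimal bound in terms of the degree.

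\medskip

\noindent{\bf Corollary.} {\em {\rm(1)} If neither $2$ nor $-2$ is a square in $K$, then $B(X)\simeq\Z/2$ when $X$ is equivalent to $[1,1,2,-2]$ or $[1,1,8,-8]$, and $B(X)=0$ otherwise. Over every other number field, $B(X)\neq0$ for infinitely many inequivalent $X$.

\smallskip\noindent
{\rm(2)} Let $2^e$ be the largest power of $2$ dividing $d$. The groups that occur as $B(X)$ over number fields of degree $d$ are exactly $\Z/2^r$ for $0\leq r\leq e+1$, and $\Z[i]/(1+i)^n$ for $0\leq n\leq2e-1$.}

\medskip

The first part of our last result answers a question raised in the introduction to \cite{GS}. The second part shows that the main theorem does not hold for all fields of characteristic zero. Analogous failures of descent for algebraic Brauer classes were found in \cite{Sa,GS2}.

\medskip

\noindent{\bf Supplement to the main theorem.} {\em {\rm(1)} If none of $-1,2,-2$ is a square in the number field $K$, for instance if $K=\Q$, then $[1,1,2,-2]$ and $[1,1,8,-8]$ are not isomorphic over $K$.

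\smallskip\noindent
{\rm(2)} If $K$ is any field finitely generated over $\Q$, then $B(X)$ is a subgroup of index at most $2$ in the group given by the main theorem. The index is $1$ if $\H^3(K,\ov K^\times)=0$ or if $X$ has a zero-cycle of odd degree. It is $2$ for $[1,t_1,t_2,(t_1t_2)^{-1}]$ over $K_0(t_1,t_2)$, for a suitable number field $K_0$.}

\medskip

We start from the description of the cohomology of the Fermat quartic in \cite{GS}, which rests on the work of Pham \cite{Ph} and of Pinch and Swinnerton-Dyer \cite{PSD}. In Section 1 we view the primitive cohomology as a ring of functions on $21$ points, and express $B(X)$ in terms of this ring. Section 2 collects congruences between the values of such functions. They replace the calculations of group cohomology in \cite{GS}, so no computer is needed. The main theorem and the corollary are proved in Section 3, and the supplement in Section 4.

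\section{Cohomology of diagonal quartic surfaces}

In this section $K$ is any field finitely generated over $\Q$, and $\Ga_K=\Gal(\ov K/K)$.

\subsection{Primitive cohomology as a ring of functions}

Let $F=[1,1,1,1]$, let $H=\H^2(\ov F,\Z_2(1))$, and let $\eta\in H$ be the hyperplane class. The automorphisms $u_j\colon x_j\mapsto ix_j$ generate a group $G\simeq(\Z/4)^3$, with $u_0u_1u_2u_3=1$. Put $\phi(u)=1+u+u^2+u^3$. By \cite[Lemma 2.1]{GS} the primitive part of $\H^2(F(\C),\Z(1))$ is $\Z[G]/(\phi(u_0),\dots,\phi(u_3))$. Thus $\eta^\perp\subset H$ is the ring
$$A=\Z_2[G]/(\phi(u_0),\dots,\phi(u_3)).$$
Let $\O=\Z_2[i]$ and $\p=(1+i)$, and let $v$ be the valuation of $\Q_2(i)$ with $v(1+i)=1$.

Consider the $21$ points $\chi\in\{-1,i,-i\}^4$ whose coordinates, indexed by $0,1,2,3$, have product $1$. The ring $A_\Q=A\otimes\Q$ consists of the $\Q_2(i)$-valued functions $z$ on this set such that $z(\ov\chi)=\ov{z(\chi)}$, and $u_j$ is the $j$-th coordinate. Up to conjugation the points are
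$$\chi_T=(i,i,i,i),\qquad\chi_Q=(-1,-1,-1,-1),$$
$$\chi_1=(i,i,-i,-i),\qquad\chi_2=(i,-i,i,-i),\qquad\chi_3=(i,-i,-i,i),$$
and the points $\chi_{jk}=\ov{\chi_{kj}}$ with $u_j=i$, $u_k=-i$ and the other two coordinates $-1$. For any of these labels $P$ we write $z_P=z(\chi_P)$. We write $ae_P$ for the function equal to $a$ at $\chi_P$, to $\bar a$ at $\ov{\chi_P}$, and to $0$ elsewhere. Permutations of $u_0,\dots,u_3$ are automorphisms of $A$ which fix $\chi_T$.

The space $\Pic(\ov F)\otimes\Q_2$ is spanned by $\eta$ and the functions with $z_T=0$, and the $2$-adic transcendental lattice is $8\O e_T$ \cite[\S3.1]{GS}. By \cite[Prop.~2.4, Cor.~2.5]{GS} the cup-product is $\langle y,z\rangle=\ell(y\bar z)$, where
\begin{equation}\label{ell}
\ell(z)=\tfrac18\Re(z_T-z_1-z_2-z_3)-\tfrac14\sum_{j<k}\Re z_{jk}-\tfrac14z_Q.
\end{equation}
In particular $\ell(A)\subset\Z_2$.

\subsection{The Galois representation}\label{galois}

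Let $U=\{s\in1+4\O:s\bar s=1\}=\exp(4i\Z_2)\simeq\Z_2$. Subgroups and generators are understood topologically. A generator $s$ of $U^{2^m}$ satisfies
\begin{equation}\label{gen}
s\equiv1+2^{m+2}i\bmod2^{m+3}.
\end{equation}
We identify $s\in U$ with the function equal to $s$ at $\chi_T$ and to $1$ at $\chi_1,\chi_2,\chi_3,\chi_Q$, whose value at every $\chi_{jk}$ is $1$ if $s\in U^2$ and $-1$ if $s\notin U^2$.

In this notation the results of \cite[\S3.2]{GS} are as follows. The group $\Ga_E$ acts on $A$ by multiplication by a surjective character $\theta\colon\Ga_E\to U$, which sends the Frobenius at a primary prime $\pi$ to $\pi/\bar\pi$. The fixed field of $\theta^{-1}(U^{2^m})$ is $E_m$. Complex conjugation acts by $\tau\colon z\mapsto\bar z$. Thus $\Ga_\Q$ acts through a homomorphism $\rho\colon\Ga_\Q\to U\rtimes\langle\tau\rangle$, where $\tau$ inverts $U$.

It follows that $LE_{m+2}/L$ is cyclic of degree $4$, so $\omega$ exists if $i\in K$. If $i\notin K$, then $\Gal(LE_{m+2}/K)\simeq\mu_4\rtimes\Gal(L/K)$. The projection to $\mu_4$ is a cocycle, and we take for $\omega$ its class in $\H^1(K,\mu_4)=K^\times/K^{\times4}$. We shall often use that the kernel of $K^\times/K^{\times4}\to L^\times/L^{\times4}$ is generated by $-4$.

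A choice of fourth roots $\alpha_j$ of $a_j$ identifies $\ov X$ with $\ov F$. For $\ga\in\Ga_K$ put $\kappa(\ga)=\prod u_j^{k_j}$, where $\ga(\alpha_j)=i^{k_j}\alpha_j$. Then $\ga$ acts on the primitive cohomology of $\ov X$ as $\kappa(\ga)\rho(\ga)$, see \cite[Remark 2.10]{GS}. (The opposite convention for the twist inverts all $a_j$, which does not affect our statements.) Let
$$\Ga\subset(G\times U)\rtimes\langle\tau\rangle$$
be the image of $\Ga_K$. Changing the $\alpha_j$ conjugates $\Ga$ by an arbitrary element of $G$. The image of $\Ga_L$ is $\Ga_0=\Ga\cap(G\times U)$. Its projection to $U$ is $U^{2^m}$, and we denote its projection to $G$ by $N$.

Let $G_0\subset G$ be the subgroup of elements with value $1$ at $\chi_T$. Since $\kappa_T$ is the Kummer cocycle of $\Pi$, we have $N\subset G_0$ if and only if $\Pi\in L^{\times4}$. The group $G_0\simeq(\Z/4)^2$ consists of $1$, the three involutions $\e_j=(u_0u_j)^2$, and the twelve elements $u_j/u_k$ of order $4$. Put $g=u_0/u_1$ and $g'=u_2/u_3$, so that $g^2=g'^2=\e_1$ and $gg'=\e_2$. These elements equal $1$ at $\chi_T$ and $\chi_Q$, and their other values are
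$$\begin{array}{c|rrr|rrrrrr}
&1&2&3&01&23&02&13&03&12\\ \hline
g&1&-1&-1&-1&1&-i&i&-i&i\\
g'&1&-1&-1&1&-1&i&-i&-i&i\\
\e_1&1&1&1&1&1&-1&-1&-1&-1\\
\e_2&1&1&1&-1&-1&1&1&-1&-1\\
\e_3&1&1&1&-1&-1&-1&-1&1&1
\end{array}$$

\subsection{Reduction to primitive cohomology}

Define
$$M(\Ga)=\{\xi\in A_\Q:\ga\xi-\xi\in A\text{ for all }\ga\in\Ga\},\qquad B(\Ga)=\{\xi_T:\xi\in M(\Ga)\}/\O.$$
Write $\mu=\mu_{2^\infty}$. Since $\H^1(\ov X,\mu)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{HS}
\H^2(X,\mu)\lra\H^2(\ov X,\mu)^{\Ga_K}\stackrel{d_3}\lra\H^3(K,\mu)=\H^3(K,\ov K^\times)\{2\}.
\end{equation}
The following is a variant of \cite[Prop.~4.1]{CTS} and \cite[Cor.~1.5]{GS}.

\begin{prop}\label{red}
We have $B(X)\subset B(\Ga)$. Equality holds if $d_3=0$, in particular if $K$ is a number field.
\end{prop}
{\em Proof.} The Kummer sequence shows that $\H^2(X,\mu)$ surjects onto $\Br(X)\{2\}$, and that $\Br(\ov X)\{2\}$ is the quotient of $\H^2(\ov X,\mu)=(\Q_2\eta\oplus A_\Q)/H$ by the image of $\Pic(\ov X)\otimes\Q_2$. As $H$ is generated by $A$ and the class of a line, the map $a\eta+\xi\mapsto\xi_T$ identifies this quotient with $\Q_2(i)/\O$. The class of $a\eta+\xi$ modulo $H$ is invariant if and only if $\ga\xi-\xi$ lies in $H\cap A_\Q=A$ for all $\ga$. Now apply (\ref{HS}), recalling that $\H^3(K,\ov K^\times)=0$ for number fields. $\Box$

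\section{The primitive cohomology lattice}

\subsection{Congruences}

\begin{lem}\label{cong}
The following statements hold for all $z\in A$, and so do those obtained from them by permuting $u_0,\dots,u_3$.

{\rm(a)} The values of $z$ lie in $\O$ and are congruent to each other modulo $\p$.

{\rm(b)} $z_T\equiv z_1\equiv z_2\equiv z_3\bmod2$, and $z_T+z_1+z_2+z_3\equiv0\bmod4$.

{\rm(c)} $z_{01}+z_{02}+z_{12}\equiv z_Q\bmod2$, and $z_{01}+z_{02}+z_{03}\equiv z_T\bmod2$.

{\rm(d)} $z_T-z_1\equiv(1+i)(z_{23}-z_Q)$ and $z_T-\bar z_1\equiv(1+i)(z_{01}-z_Q)$ modulo $\p^3$.

{\rm(e)} $\Re\big(iz_2+z_3+(1+i)(z_{01}+z_{23})\big)+z_Q\equiv0\bmod4$.

{\rm(f)} If $z_1=z_2=z_3=z_Q=0$, then $z_T\in4\O$, all $z_{jk}\in2\O$, and
$$z_T\equiv2(z_{01}+z_{02}+z_{03})\bmod\p^5.$$
If moreover all $z_{jk}=0$, then $z_T\in8\O$.
\end{lem}
{\em Proof.} For (a)--(e) we can assume that $z=\prod u_j^{k_j}$. With $k=\sum k_j$, we have $z_T=i^k$, $z_Q=(-1)^k$, $z_{jl}=\pm i^{k_j+k_l}$ and
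$$z_1=(-1)^{k_2+k_3}i^k,\qquad z_2=(-1)^{k_1+k_3}i^k,\qquad z_3=(-1)^{k_1+k_2}i^k.$$
Since $i^k\equiv1+k(1+i)\bmod2$, this gives (a)--(d).

The left side of (e) is $\sum\nu(\alpha)\nu(\beta)z(\alpha,\bar\alpha,\beta,\bar\beta)$, summed over $\alpha,\beta\in\{-1,\pm i\}$, where $\nu(-1)=1$ and $\nu(\pm i)=(1\pm i)/2$. For a monomial this is a product of two sums of the form $\sum\nu(\alpha)\alpha^l$, each of which is $0$ or $\pm2$.

The first two claims in (f) follow from (b) and (d). The other two follow from (\ref{ell}) and the inclusion $\ell(az)\in\Z_2$, for $a\in(1+u_0)\Z_2[u_0]$ and $a\in\Z_2[u_0]$ respectively. $\Box$

\begin{lem}\label{key}
Let $\ga=gs$ with $s\in U$, and let $\xi\in A_\Q$ be such that $y=(\ga-1)\xi\in A$. Put $\xi_*=\xi_{01}$ if $s\in U^2$, and $\xi_*=\xi_{23}$ otherwise. Then $\xi_*,\xi_{02},\xi_{03},\xi_{12},\xi_{13}$ lie in $\O$, the last four are congruent modulo $\p$, and
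$$y_T\equiv2(1+i)(\xi_*-\xi_{02})\bmod4.$$
\end{lem}
{\em Proof.} Letters refer to Lemma \ref{cong}. We have $y_Q=y_1=0$. One of $y_{01},y_{23}$ is $0$ and the other is $-2\xi_*$. By (d), $y_T\in\p^3$ and $\xi_*\in\O$. For the other four pairs $y_{jk}=(\pm i-1)\xi_{jk}$, so these $\xi_{jk}$ are integral by (a), and congruent modulo $\p$ by the first part of (c).

Replacing $\xi$ by $\xi-1$ changes neither side of the required congruence, so we can assume that these four values lie in $\p$. Then $y_2,y_3\in\p^3$ by (d). By (e), the element $iy_2+y_3-2(1+i)\xi_*$ of $\p^3$ has real part divisible by $4$, so it lies in $4\O$. Now (b) gives $y_T\equiv y_2+y_3\equiv2(1+i)\xi_*\bmod4$. $\Box$

\subsection{Explicit elements}

Evaluating at each point gives the identities
\begin{align*}
\f_1&:=(1+u_0)(1+u_1)=2i(e_T+e_1)+2(e_2+e_3+e_{01}),\\
\f_2&:=(1+u_0)(1-u_0u_2)=2(1+i)(e_T+e_2)+2i(e_{01}+e_{03}),\\
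\f_3&:=(1-u_0u_2)(1-u_0u_3)=4e_T+2ie_{01}+2e_{23},\\
\f_4&:=\phi(u_2/u_3)/(1-u_2)=2(1+i)e_T+2(1-i)e_1+2e_{01}+2e_Q.
\end{align*}
All four lie in $A$. For $\f_4$ this is because $\phi(u_2/u_3)=\phi(u_2/u_3)-\phi(1/u_3)$ is divisible by $1-u_2$.

\begin{lem}\label{elts}
For $j=1,2,3$ the ring $A$ contains $8\O e_T$, $4\O(e_T+e_j)$ and $4\O e_{0j}$. It also contains all $ae_T+be_{0j}$ with $v(a)=5$ and $v(b)=3$, and the elements $4ie_T-2b(e_{01}+e_{23})$ for $b\in\{1,i\}$.
\end{lem}
{\em Proof.} We have
$$(1-u_0u_1)\f_3=8e_T,\quad(1-u_0u_1)\f_1=4i(e_T+e_1),\quad(1+u_0)\f_3=(1+i)(4e_T+2ie_{01}).$$
Taking $\Z_2[u_0]$-linear combinations and permuting $u_1,u_2,u_3$ gives all but the last two elements. These are $u_0\f_3$ and $u_3\f_3$. $\Box$

\medskip

If $\ga\in G\times U$ does not take the value $1$ on the support of $y$, we write $y/(\ga-1)$ for the quotient on this support, extended by zero.

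\section{Main theorem}

\subsection{The case of fields containing $\Q(i)$}

The group $M(\Ga_0)$ is an $A$-module, so $B(\Ga_0)=\p^{-n}/\O$ for some $n\geq0$. We first compute $n$ when $N\subset G_0$.

Call $\ga\in\Ga_0$ {\em odd} if its $U$-component generates $U^{2^m}$, and {\em even} otherwise. Let $\Sigma\subset N$ be the set of $G$-components of odd elements. If $1\notin\Sigma$, then parity descends to a character $\psi\colon N\to\{\pm1\}$, with $\Sigma=\psi^{-1}(-1)$. We distinguish five types, normalised by a permutation of the $u_j$.
\begin{itemize}
\item[I.] $1\in\Sigma$.
\item[II.] $1\notin\Sigma$, and $\Sigma$ has elements of orders $2$ and $4$. Then $N$ contains an involution which is not a square in $N$, so $N\simeq\Z/4\times\Z/2$. We can assume that $N=\langle g,g'\rangle$, $\psi(g)=-1$ and $\psi(g')=1$.
\item[III.] All elements of $\Sigma$ have order $2$. We can assume that $\Sigma\subset\{\e_2,\e_3\}$.
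\item[IV.] All elements of $\Sigma$ have order $4$, and $\Ga_0\cap G\neq1$. Then $\psi$ is trivial on $N\cap G_0^2$, so it extends to a quadratic character of $G_0$. This is the evaluation at $\chi_j$ for some $j\in\{1,2,3\}$.
\item[V.] All elements of $\Sigma$ have order $4$, and $\Ga_0\cap G=1$. We can assume that $\Ga_0$ is generated by $gs$, where $s$ generates $U^{2^m}$.
\end{itemize}

\begin{prop}\label{symp}
For types {\rm I, II, III, IV, V} the integer $n$ equals $\max(2m-2,0)$, $\max(2m-1,0)$, $2m$, $2m$, $2m+1$, respectively.
\end{prop}
{\em Proof. Upper bounds.} Choose $\xi\in M(\Ga_0)$ with $v(\xi_T)=-n$. For any odd $\ga$ the element $y=(\ga-1)\xi\in A$ satisfies $n=2m+4-v(y_T)$.

For types I, II, III, take $\ga$ whose $G$-component has order at most $2$. Lemma \ref{cong}(f) gives $v(y_T)\geq4$, so $n\leq2m$. This settles type III, and also types I and II when $m=0$. For type I with $m\geq1$ we can take $\ga\in U^2$. Then $y=y_Te_T$, so $v(y_T)\geq6$.

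For type II with $m\geq1$, there is an even element $\ga'=g's\in\Ga_0$. Since $n\leq2m$, we have $v((s-1)\xi_T)\geq6$. Lemma \ref{key}, applied to $\ga'$ after the permutation $(02)(13)$, gives $\xi_{23}\equiv\xi_{21}\bmod\p$. Take $\ga$ with $G$-component $\e_2$. By Lemma \ref{cong}(f),
$$y_T\equiv2(y_{20}+y_{21}+y_{23})=-4(\xi_{21}+\xi_{23})\equiv0\bmod\p^5.$$

For types IV and V we can assume that $\ga=gs$, and then $v(y_T)\geq3$ by Lemma \ref{key}. This settles type V. For type IV, the group $\Ga_0$ contains some $\e_k$. If $\e_1\in\Ga_0$, then $s^2\in\Ga_0$, so $v((s^2-1)\xi_T)\geq6$ and $n\leq2m$. Otherwise, exchanging $u_2$ and $u_3$ if necessary, we have $\e_3\in\Ga_0$. Lemma \ref{cong}(f) applied to $(\e_3-1)\xi$ gives $\xi_{01}\equiv\xi_{02}\equiv\xi_{23}\bmod\p$. Hence $v(y_T)\geq4$ by Lemma \ref{key}.

\smallskip

{\em Lower bounds.} For types I--IV we can assume that $m\geq1$. Consider
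\begin{equation}\label{lifts}
\begin{array}{lll}
\text{I:}&\xi=ae_T,&v(a)=2-2m;\\
\text{II:}&\xi=ae_T+be_{01},&v(a)=1-2m,\quad v(b)=1;\\
\text{III:}&\xi=ae_T+b(e_{01}+e_{23}),\quad&a\in2^{-m}(1+2\O),\quad b\in\{1,i\};\\
\text{IV:}&\xi=ae_T+2ie_j,&a\in2^{-m}(1+2\O).
\end{array}
\end{equation}
In each case $\Ga_0$ acts on $\xi-ae_T$ by the parity character. Thus $(\ga-1)\xi\in8\O e_T$ for even $\ga$. For odd $\ga$, (\ref{gen}) shows that $(\ga-1)\xi$ is congruent modulo $8\O e_T$ to an element listed in Lemma \ref{elts}. So $\xi\in M(\Ga_0)$.

For type V, with generator $\ga=gs$, take $\xi=\f_2/(\ga-1)$ if $m\geq1$. If $m=0$, use in place of $\f_2$ its image $\f_2'=(1+u_2)(1-u_0u_2)$ under $(02)(13)$. In both cases $v(\xi_T)=-2m-1$. $\Box$

\begin{prop}\label{nonsymp}
Suppose that $N\not\subset G_0$. If $\Ga_0\subset\langle u_j\rangle\times U^2$ for some $j$ and $U^2\not\subset\Ga_0$, then $n=1$. Otherwise $n=0$.
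\end{prop}
{\em Proof.} Suppose that $n>0$, and choose $\xi\in M(\Ga_0)$ with $v(\xi_T)=-n$. Let $\ga=xs\in\Ga_0$ with $x\in G\setminus G_0$ and $s\in U$, and put $y=(\ga-1)\xi$. We claim that $n=1$, that $s\in U^2$, and that $x$ is a power of some $u_j$. Letters refer to Lemma \ref{cong}.

If $x_T=\pm i$, then $v(y_T)=1-n$. So $n=1$, and by (a) the function $\ga$ never takes the value $1$. Up to permutation $x$ is $u_0^{\pm1}$ or $u_0^{\pm1}u_1^2$. The values of $x$ at $(\chi_{12},\chi_{23})$ are $(-1,-1)$ and $(1,-1)$, respectively. Hence $x=u_0^{\pm1}$ and $s\in U^2$.

If $x_T=-1$, then $v(y_T)=2-n$ and $y_Q=0$, so $n=1$ by (a). By (b) we have $y_1y_2y_3\neq0$, so $x$ equals $-1$ at $\chi_1,\chi_2,\chi_3$. Thus the four exponents of $x$ have the same parity, and up to permutation $x=u_0^2$. If $s\notin U^2$, then $y_{01}=y_{02}=y_{03}=0$, contrary to (c). This proves the claim. For $x=u_0^2$ we also obtain, using (c),
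\begin{equation}\label{star}
y_Q=y_{12}=y_{13}=y_{23}=0,\qquad y_{01}\equiv y_{02}\equiv y_{03}\equiv y_T\equiv1+i\bmod2.
\end{equation}

The elements $\ga$ just considered generate $\Ga_0$, so $\Ga_0\subset G\times U^2$. If two different $u_j$ occur, we can assume that $\Ga_0$ contains $\ga,\ga'$ with $G$-components $u_0^2,u_1^2$. Then (f) applies to $(\ga-\ga')\xi$, but its value at $\chi_{02}$ is $y_{02}\notin2\O$. So only one $u_j$ occurs. Finally $U^2\not\subset\Ga_0$, by (\ref{gen}) and the last part of (f).

Conversely, suppose that the conditions hold with $j=0$. Then $\Ga_0U^4/U^4$ injects into $\langle u_0\rangle$, so it is generated by a single $\ga\in\Ga_0$. Put $\xi=1/(\ga-1)$ if $|N|=4$, and $\xi=u_0(1+u_0)/(\ga-1)$ if $|N|=2$. Then $v(\xi_T)=-1$, and $(s-1)\xi\in8\O e_T$ for $s\in U^4$. Hence $\xi\in M(\Ga_0)$. $\Box$

\subsection{The case of fields not containing $\Q(i)$}

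Now let $\Ga=\Ga_0\cup\Ga_0c$, where $c=h\tau$ with $h\in G\times U$. Note that $c^2=1$. Put $p=0$ if $h_T\in\pm U$, and $p=1$ if $h_T\in\pm iU$. We say that $\Ga$ is {\em full} if there is a $\xi\in M(\Ga)$ with $v(\xi_T)=-n$.

\begin{lem}\label{cyc}
The group $B(\Ga)$ is cyclic, and trivial if $n=0$. Let $2^r$ be its order, and suppose that $n>0$. If $n+p$ is odd, then $r=(n+p-1)/2$. If $n+p$ is even, then $r=(n+p)/2$ when $\Ga$ is full, and $r=(n+p)/2-1$ otherwise.
\end{lem}
{\em Proof.} Every $s\in U$ is the ratio of the unit $(1+s)/2$ and its conjugate. Hence $h_T=\lambda/\bar\lambda$ with $v(\lambda)=p$. In the coordinate $b=\xi_T/\lambda$, the element $c$ acts by conjugation and $\O$ becomes $\p^{-p}$.

Let $\xi\in M(\Ga)$ and $z=c\xi-\xi\in A$, so that $z_T=-2i\lambda\,\Im b$. If $p=1$, this gives $\Im b\in\frac12\Z_2$. If $p=0$, then $h_Q=1$, so $z_Q=0$ and $z_T\in\p$, which gives $\Im b\in\Z_2$. In both cases $b\in\Q_2+\p^{-p}$. Thus $B(\Ga)$ is a subgroup of
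$$(\Q_2\cap\p^{-n-p})/\Z_2=2^{-\lfloor(n+p)/2\rfloor}\Z_2/\Z_2.$$
Since $(1+c)M(\Ga_0)\subset M(\Ga)$, it contains the image of ${\rm Tr}(\p^{-n-p})=2^{1-\lceil(n+p)/2\rceil}\Z_2$. The lemma follows. $\Box$

\medskip

Conjugating $\Ga$ by an element of $G\times U$ preserves $\Ga_0$ and $r$, and multiplies $h$ by the square of that element. Fix the generator $\si=(1+2i)/(1-2i)$ of $U$. We can then assume that $h=h'\si^\delta$, where $\delta\in\{0,1\}$ and $h'\in G$ matters only modulo squares. If $p=1$ we take $h'=u_j$ for some $j$. If $p=0$ we take $h'\in G_0$; its class modulo squares is then determined by $h'^2$. Put $\varpi=(1+2i)^\delta$, so that $\si^\delta\ov\varpi=\varpi$.

\begin{prop}\label{full}
Suppose that $n>0$.

{\rm(i)} Let $p=0$. For types {\rm I} and {\rm IV}, $\Ga$ is full. For type {\rm III}, $\Ga$ is full if and only if $h'^2\notin\Sigma$.

{\rm(ii)} Let $p=1$ and $h'=u_j$. For type {\rm II}, $\Ga$ is full. For type {\rm V}, $\Ga$ is full if and only if either $m\geq1$ and $j\in\{2,3\}$, or $m=0$ and $j\in\{0,1\}$.

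{\rm(iii)} Let $1\neq N\subset\langle u_0\rangle$. Then $r=1$ if $N=\langle u_0^2\rangle$ and $h=u_0$, and $r=0$ otherwise.
\end{prop}
{\em Proof.} To prove fullness we use the elements (\ref{lifts}). They stay in $M(\Ga_0)$ if we change their values at points where all elements of $\Ga_0$ equal $1$. Membership of $\xi-c\xi$ in $A$ will always follow from Lemma \ref{elts}. For the negative statements we use that if $\xi_P\in\O$, then
\begin{equation}\label{parity}
(c\xi-\xi)_P\equiv(h_P-1)\xi_P\bmod2.
\end{equation}

(i) For type I, the element $2^{1-m}\varpi e_T$ is fixed by $c$. For type IV with $h_j=-1$, the element $2^{-m}\varpi e_T+2ie_j$ is fixed by $c$. If $h_j=1$, then $\xi=(2^{-m}+2i)\varpi e_T+2ie_j$ satisfies $\xi-c\xi=4i(\varpi e_T+e_j)\in A$.

For type III with $h'^2\notin\Sigma$, we can arrange that $\Sigma\subset\{\e_2,\e_3\}$ and $h'^2\in\{1,\e_1\}$. If $h'^2=1$, take $h=\si^\delta$. Then $c$ fixes $2^{-m}\varpi e_T+i^\delta(e_{01}+e_{23})$. If $h'^2=\e_1$, take $h=g$ when $\delta=0$ and $h=g'\si$ when $\delta=1$. In both cases $h_1=h_{23}=1$ and $h_2=h_3=h_{01}=-1$. Then
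$$\xi=(2^{-m}+i)\varpi e_T+e_{01}+e_{23}+ie_1+(1+2\delta)e_2+e_3$$
satisfies $\xi-c\xi=\f_1+4\delta(e_2-e_T)\in A$.

For type III with $h'^2\in\Sigma$, we renumber so that $h'=g$ and $\e_1\in\Sigma$. Suppose that $\xi\in M(\Ga)$ has $v(\xi_T)=-2m$. Let $\ga$ be an odd element with $G$-component $\e_1$. The value of $(\ga-1)\xi$ at $\chi_T$ has valuation $4$. By Lemma \ref{cong}(f), $\xi_{02}$ and $\xi_{03}$ are integral and incongruent modulo $\p$. Let $z=c\xi-\xi$. As $z_Q=0$, we have $z_{23}\in\p$. Since $h_{23}=\pm1$, this value is real or purely imaginary, so $z_{23}\in2\O$. By (\ref{parity}) we get $z_{02}+z_{03}+z_{23}\equiv1+i\bmod2$, contrary to Lemma \ref{cong}(c).

\smallskip

(ii) The transpositions $(01)$ and $(23)$ preserve the normal forms of types II and V, so we can assume that $j=0$ or $j=2$.

For type II put $a=2^{-m}(1+i)\varpi$. If $j=0$, then $h_{01}=\pm i$ and $c$ fixes $ae_T+(1+h_{01})e_{01}$. If $j=2$, take
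$$\xi=\big(a+(1-i)\varpi\big)e_T+(1+i)(e_{01}+e_1)+e_Q.$$
Then $\xi-c\xi=2(1-i)\varpi e_T+2(1+i)e_1+2i^\delta e_{01}+2e_Q$. This is $-u_2\f_4$ if $\delta=0$, and $-u_0\f_4+4(1+i)(e_T+e_1)+4ie_{01}$ if $\delta=1$.

For type V let $\ga=gs$ be the generator. Since $c\ga=\ga^{-1}c$, we have
\begin{equation}\label{dih}
cy=-y,\quad\xi=y/(\ga-1)\quad\Longrightarrow\quad c\xi=\ga\xi=\xi+y.
\end{equation}
Suppose that $m\geq1$ and $j=2$. The function
$$y'=2(1+i)\big(\varpi e_T+(-1)^\delta e_2\big)+2i^{1-\delta}(e_{01}+e_{03})$$
is fixed by $c$. It lies in $A$: for $\delta=0$ it is $\f_2$, and for $\delta=1$ we have
$$y'-\f_2=8ie_T-4(1+i)(e_T+e_2)+2(1-i)(e_{01}+e_{03}),$$
where the last term is a sum of two elements $\pm4(1+i)e_T+2(1-i)e_{0k}$. As $u_0^2=-1$ on the support of $y'$, we can apply (\ref{dih}) to $y=u_0y'$. So $\Ga$ is full.

Suppose that $m=0$ and $j=0$. If $\delta=1$, we replace $c$ by $\ga c$ and apply $(01)$. This reduces us to $h=u_0$, and (\ref{dih}) applies to $y=u_2\f_2'$.

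In the two other cases let $\xi\in M(\Ga)$ and $z=c\xi-\xi$. If $m\geq1$ and $j=0$, then Lemma \ref{key} and (\ref{parity}) give
$$z_{01}\equiv(1+i)\xi_{01},\qquad z_{02}\equiv(1+i)\xi_{02},\qquad z_{12}\equiv0\pmod2.$$
By Lemma \ref{cong}(a), $z_Q$ is even, so $\xi_{01}\equiv\xi_{02}\bmod\p$ by Lemma \ref{cong}(c). If $m=0$ and $j=2$, the same argument with $z_{23},z_{02},z_{03}$ gives $\xi_{23}\equiv\xi_{02}\bmod\p$. In both cases Lemma \ref{key} shows that $v(\xi_T)\geq-2m$, so $\Ga$ is not full.

\smallskip

(iii) Here $n=1$, so $r=0$ if $c$ can be chosen with $p=0$. This leaves $N=\langle u_0^2\rangle$ and $h=u_j\si^\delta$. If $h=u_0$, then (\ref{dih}) applies to $y=u_0(1+u_0)$. So the element $\xi$ constructed in Proposition \ref{nonsymp} lies in $M(\Ga)$.

Conversely, let $\xi\in M(\Ga)$ with $v(\xi_T)=-1$, and let $y=(\ga-1)\xi$ be as in (\ref{star}). Lemma \ref{cong}(e) for $y$ and $u_0y$ gives $iy_2+y_3+(1+i)y_{01}\equiv0\bmod4$. Sum this over the cyclic permutations of $1,2,3$. Together with Lemma \ref{cong}(b), (d), this gives
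$$y_T\equiv y_1\equiv y_2\equiv y_3\equiv y_{01}+y_{02}+y_{03}\bmod\p^3.$$
At each of these seven points $\ga_P\equiv-1\bmod8$ and $v(y_P)=1$, so $\xi_P=\frac12(1+i)b_P$ with $b_P\in\O^\times$. The classes $\beta_P=\Im b_P\bmod2$ therefore satisfy
$$\beta_T=\beta_1=\beta_2=\beta_3=\beta_{01}+\beta_{02}+\beta_{03}.$$
Let $z=c\xi-\xi$. Modulo $2$, the value $z_P$ is $(1+i)\beta_P$ if $h_P\equiv i\bmod4$, and $(1+i)(\beta_P+1)$ if $h_P\equiv-i\bmod4$. Since $h_T\equiv i$, Lemma \ref{cong}(b) forces $h_1=h_2=h_3=i$, so $j=0$. Then $h_{0k}=(-1)^\delta i$ for $k=1,2,3$, and the second part of Lemma \ref{cong}(c) forces $\delta=0$. $\Box$

\subsection{End of the proof}

{\bf Proof of the main theorem.} By Proposition \ref{red} it remains to express $B(\Ga)$ in terms of the coefficients. This step is valid for any $K$ finitely generated over $\Q$.

Suppose first that $\Pi\in L^{\times4}$, and let $C_L$ be the image of $C$ in $L^\times/L^{\times4}$. Kummer theory identifies $C_L$ with ${\rm Hom}(N,\mu_4)$, and $\omega^2$ with the parity character. Hence type I means that $\omega^2\notin C_L$. Next, $\omega^2\in C_L^2$ means that $\psi$ is trivial on involutions, which is type IV or V. Of the remaining types, II has $|C_L|=8$ and III has $|C_L|\leq4$. Type V means that $C_L=\langle\omega\rangle$, that is, $X_L$ is equivalent to $[\omega,\omega^{-1},1,1]$. For $i\in K$, part (1) now follows from Proposition \ref{symp}.

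Let $i\notin K$ and $\Pi\in K^{\times4}$. Choose the $\alpha_j$ with product in $K$. Then $\kappa$ takes values in $G_0$, and $p=0$. If $m=0$, then $r=0$ by Lemma \ref{cyc}, as required. So let $m\geq1$. We need two observations.

First, for types II--V we have $\omega^2\in C$ if and only if $h'^2\notin\Sigma$. Indeed, $C$ consists of the classes of the cocycles $\chi\circ\kappa$ for $\chi\in{\rm Hom}(G_0,\mu_4)$. Such a class is $\omega^2$ or $-4\omega^2$ exactly when $\chi|_N=\psi$, and it is $\omega^2$ exactly when in addition $\chi(h'^2)=1$. A character with both properties exists if and only if $\psi$ is trivial on $N\cap\langle h'^2\rangle$.

Second, if $\omega^2\in C$, then the type is II if and only if $|C|=8$ and $\omega^2\notin C^2$. Indeed, $C$ is a quotient of $(\Z/4)^2$. If $C=\langle\omega^2\rangle\times\Z/4$, then its involutions are represented by squares, so $-4\notin C$ and $C\cong C_L$. If $C_L=\langle\omega^2\rangle\times\Z/4$, then $C/C^2\cong C_L/C_L^2$. So $C$ is generated by $\omega^2$ and one more element, and again $C\cong C_L$.

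By Lemma \ref{cyc} and Proposition \ref{full}(i), $r=m-1$ for types I and II, and for type III with $h'^2\in\Sigma$. Otherwise $r=m$. By the two observations, $r=\lfloor n(C)/2\rfloor$. This proves (1).

Let $i\notin K$ and $\Pi\in-4K^{\times4}$. Then $p=1$. Since $\Pi\in C$, we have $-4\in C$, so type I means that $\omega^2\notin C$. Lemma \ref{cyc} and Proposition \ref{full}(ii) give $r=\max(m-1,0)$ for type I, and $r=m$ for types II, III, IV. For type V, the surface is equivalent to $[\omega,\omega^{-1},1,1]$ with an odd number of coefficients multiplied by $-4$. After scaling, this is a single coefficient, say the $j$-th. Choosing $c$ to fix $\sqrt[4]\omega$, we get $h'=u_j$. Then $r=m+1$ in the cases listed in Proposition \ref{full}(ii), and $r=m$ otherwise. These cases give exactly the surfaces in (2).

Finally let $\Pi\notin L^{\times4}$. We have $N\subset\langle u_j\rangle$ for some $j$ if and only if $X_L$ is equivalent to $[1,1,1,\Pi]$. In this case $U^2\not\subset\Ga_0$ means that $E_2\subset L(\sqrt[4]\Pi)$. The $U$-components of all elements of $\Ga$ are squares if and only if $\sqrt2\in K$. For $i\in K$, part (3) is thus Proposition \ref{nonsymp}. For $i\notin K$, the conditions $N=\langle u_0^2\rangle$ and $\kappa(c)\in u_0G^2$ say that $\kappa$ can be chosen with values in $\langle u_0\rangle$, and that $K(\sqrt\Pi)=L$. So (3) follows from Proposition \ref{full}(iii). $\Box$

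\medskip

\noindent{\bf Proof of the corollary.} (1) The hypothesis on $K$ means that $m=0$. If $i\in K$, then $[2,2^{-1},1,1]$ is equivalent to both surfaces in the statement. So the first claim is the case $m=0$ of the theorem. If $m\geq1$, then $[1,\omega^2,b^2,\omega^2b^2]$ has $n(C)=2m\geq2$ for every $b\in K^\times$, and these surfaces give infinitely many groups $C$.

(2) Since $[E_m:\Q]=2^{m+1}$, we have $m\leq e-1$ if $i\in K$, and $m\leq e$ otherwise. Hence only the listed groups occur. Every such $m$ is attained in degree $d$: take an extension of $E_m$, respectively of $E_m\cap\R$, totally ramified at a prime above $3$. If $i\in K$, the surfaces $[1,1,\omega^2,\omega^2]$ and $[1,1,\omega,\omega^{-1}]$ give $n=2m$ and $n=2m+1$. If $i\notin K$, part (2) of the theorem gives $r=m+1$, and $F$ gives $r=0$ when $m=0$. $\Box$

\section{Proof of the supplement}

\subsection{The two exceptional surfaces}

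Identify $[-8,2^{-1},1,1]$ and $[2,-2,1,1]$ with $F$ over $\ov K$ using the fourth roots
$$\big((1-i)\sqrt[4]2,\ 1/\sqrt[4]2,\ 1,\ 1\big)\quad\text{and}\quad\big(\sqrt[4]2,\ (1-i)/\sqrt[4]2,\ 1,\ 1\big).$$
By hypothesis $[KE_2:K]=8$. An element of $\Ga_L$ which multiplies $\sqrt[4]2$ by $i$ acts in both cases as $\ga=gs$, with $s\notin U^2$. An element which fixes $\sqrt[4]2$ and moves $i$ acts as $c=u_0s'\tau$ in the first case and as $c'=u_1s'\tau$ in the second, with $s'\in U^2$.

An isomorphism over $K$ would give a Hodge isometry $\Phi$ of $\H^2(F(\C),\Z(1))$ such that $\Phi\ga=\ga\Phi$ and $\Phi c=c'\Phi$ on $H$. On the transcendental lattice $\Phi$ is multiplication by a fourth root of unity. There $c$ and $c'$ are equal and antilinear, so this root is $\pm1$.

The space $V=\ker(\ga^2+1)$ consists of the functions supported on $\chi_{02},\chi_{03},\chi_{12},\chi_{13}$ and their conjugates. It is stable under $\Phi$, and on $V$ we have $c'=\ga c$ and $\ga c'=-c$. Therefore the function
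$$q(y)=\langle y,cy\rangle\langle y,\ga cy\rangle$$
satisfies $q(\Phi y)=-q(y)$ for $y\in V$.

Let $R$ be the set of $y\in V$ such that $\langle y,y\rangle=-2$ and $4ie_T+y\in\H^2(F(\C),\Z(1))$. It is stable under $\Phi$, because $8ie_T$ is an integral class. It contains $-2(e_{02}+e_{13})$, as one sees by applying the transposition $(12)$ to $u_0\f_3$. To reach a contradiction we show that $q=1$ on $R$.

Let $y\in R$. By Lemma \ref{cong}(f) we have $y_{jk}=2b_{jk}$ with $b_{jk}\in\Z[i]$, and each of the four indices occurs in a pair $jk$ with $b_{jk}\notin\p$. By (\ref{ell}) we have $\sum_{j<k}|b_{jk}|^2=2$. Hence $y=2\alpha e_{0k}+2\beta e_{1l}$, where $\{k,l\}=\{2,3\}$ and $\alpha,\beta\in\mu_4$. Since $\ell(4ie_T+y)=-\frac12\Re(\alpha+\beta)$ is an integer, $\alpha^2=\beta^2$. Now
$$cy=2i\bar\alpha e_{0k}-2\bar\beta e_{1l},\qquad\ga cy=-2\bar\alpha e_{0k}+2i\bar\beta e_{1l},$$
so $\langle y,cy\rangle=\beta^2$ and $\langle y,\ga cy\rangle=\alpha^2$. Thus $q(y)=1$, which proves part (1). $\Box$

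\subsection{Finitely generated fields}

By Section 3 the group in the main theorem is $B(\Ga)$, and it contains $B(X)$. By restriction and corestriction, $d_3$ is killed by the degree of any zero-cycle on $X$, in particular by $4$. So Proposition \ref{red} gives the two cases of equality.

The group $G$ acts on $X_L$ over $L$, hence $d_3$ for $X_L$ vanishes on $(u_0-1)M(\Ga_0)$. Thus $B(X_L)$ contains the image of $\p^{1-n}$, which bounds the index when $i\in K$. If $i\notin K$, corestriction shows that $B(X)$ contains the image of $(1+c)\p^{1-n}$. In the coordinate of Lemma \ref{cyc} this is the image of $2^{1-\lfloor(n+p)/2\rfloor}\Z_2$, so the index is again at most $2$.

It remains to treat $X=[1,t_1,t_2,(t_1t_2)^{-1}]$ over $K=K_0(t_1,t_2)$. Take $K_0\supset E_2$. Then $\Ga=G_0\times U^{2^m}$ has type I, and $B(\Ga)$ is generated over $\O$ by the class of $\xi=2^{-m-2}w$, where $w=8e_T$. We show that this class is not in $B(X)$ for a suitable $K_0$.

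\smallskip

{\em Choice of $K_0$.} The restriction of $d_3$ to $(\Pic(\ov X)\otimes\Q_2/\Z_2)^{G_0}$ factors through the quotient of this group modulo $4$, which is finite. Since $\H^3(\ov\Q(t_1,t_2),\mu)=0$, this restriction vanishes once $K_0$ is large enough.

Complex conjugation inverts $\theta$ and fixes the $2$-adic cyclotomic character. So these characters are independent, and $\theta$ has open image on the absolute Galois group of $K_0(\mu)$. After adjoining finitely many roots of unity to $K_0$, we find $\ga\in\Ga_{K_0}$ which acts trivially on $\mu$ and is such that $\theta(\ga)$ generates $U^{2^m}$.

\smallskip

{\em Cohomology of the total space.} Let $Y\to S=\mathbb G_m^2$ be the family over $\ov\Q$ given by the equation of $X$, and put $\mathcal H=\H^2(Y,\Z_2(1))$. The Leray spectral sequence gives
$$0\lra\Z_2(-1)\lra\mathcal H\lra H^{G_0}\lra0.$$
The pullback of $Y$ by the fourth power map of $S$ is $\ov F\times S$. The K\"unneth formula therefore splits this sequence over $\Q_2$, compatibly with the actions of $G$ and $\Ga_{K_0}$. So there is a $G$-invariant homomorphism $\beta\colon H^{G_0}\to\Q_2/\Z_2(-1)$ such that
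$$\mathcal H=\{(x,a)\in H^{G_0}\oplus\Q_2(-1):a\bmod\Z_2(-1)=\beta(x)\}.$$
Since $\Pic(\ov F\times S)=\Pic(\ov F)$, the class of a line bundle on $Y$ has the form $(x,0)$. In particular $\beta(\eta)=0$.

Squaring the coordinates maps $X$ to the diagonal quadric with the same coefficients. The two rulings pull back to elliptic pencils, with classes $D$ and $u_0D=2\eta-D$ in $H^{G_0}$. As $X$ has a zero-cycle of degree $4$, the class $4D$ comes from a line bundle on $Y$. If $\beta(D)=0$, then this line bundle is a fourth power by the Kummer sequence, so $D$ also comes from a line bundle on $Y$. The quadric would then contain a line over $\ov\Q(t_1,t_2)$, but it is anisotropic over this field. Hence $\beta(D)\neq0$.

By the proof of \cite[Prop.~3.6]{GS}, $D/2$ defines a non-zero element of the discriminant group $\Pic(\ov X)^*/\Pic(\ov X)\cong\O e_T/\O w$. This element is $G$-invariant, so it is the class of $(1+i)w/2$. Thus $x=\frac12(D+(1+i)w)$ lies in $H^{G_0}$. From $x-u_0x=D-\eta+w$ we get $\beta(w)\neq0$. Since $\beta$ vanishes on $\p w=(1-u_0)\O w$, we conclude that
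\begin{equation}\label{notin}
(bw,0)\notin\mathcal H\quad\text{for all }b\in\O^\times.
\end{equation}

{\em Conclusion.} Suppose that the class of $\xi$ lies in $B(X)$. Then $d_3$ vanishes on the sum of $\xi$ and some invariant element of $\Pic(\ov X)\otimes\Q_2/\Z_2$. By the choice of $K_0$ we get $d_3(\xi)=0$, so $\xi$ lifts to $\H^2(X,\mu)$.

Let $\widehat K=\ov\Q((t_1))((t_2))$. The $\Ga_{K_0}$-equivariant map $\H^2(Y,\mu)\to\H^2(X_{\widehat K},\mu)$ is an isomorphism, because both groups are extensions of $\H^2(\ov X,\mu)^{G_0}$ by $\H^2(S,\mu)\cong\H^2(\widehat K,\mu)\cong\Q_2/\Z_2(-1)$. Therefore $\xi$ lifts to a $\Ga_{K_0}$-invariant element of $\H^2(Y,\mu)$. Every lift of $\xi$ is the class of a pair $(\xi,a)$ in the subgroup $\mathcal H\otimes\Q_2/\Z_2$. Applying $\ga-1$ we obtain
$$\big(2^{-m-2}(\theta(\ga)-1)w,\ 0\big)\in\mathcal H.$$
By (\ref{gen}) this contradicts (\ref{notin}), and part (2) is proved. $\Box$

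\end{document}
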